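\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LNDP}{LNDP$^\star$}

\title{Optimal Privacy Dependence for Locally Node-Private\\ Subgraph Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error of subgraph counting under noninteractive local node differential privacy. Raskhodnikova, Smith, Wagaman and Zavyalov count copies of any $k$-node template in an $n$-node graph with error $O_k(n^{k-1/2}/\eps^{k-1})$. They prove a lower bound of $\Omega_k(n^{k-1/2})$ for templates of maximum degree greater than $1$. We close the gap of $\eps^{-(k-1)}$ and remove the degree hypothesis. For $\delta\le c/n$ and $n\ge\mathrm{poly}(1/\eps)$, every template with clique number $r\ge2$ requires error $\Omega_k(n^{k-1/2}/\eps^{r-1})$. The optimal error for $k$-cliques is therefore $\Theta_k(n^{k-1/2}/\eps^{k-1})$ for every $k\ge 2$. Our argument for $k=2$ also answers an open question on counting edges in bounded-degree graphs.

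For other templates the known algorithm can be improved. We count paths and even cycles with the nearly optimal error $\widetilde O(n^{k-1/2}/\eps)$, where the previous exponent of $1/\eps$ was $\lfloor k/2\rfloor$. We also show that the clique bound does not extend to the whole range of $n$ when $k\ge4$.
\end{abstract}

\section{Introduction}

In a decentralized social network, each person knows their own contacts and nobody holds the whole graph. An analyst may still want to know how often a small pattern, such as a triangle, occurs. Differential privacy \cite{DMNS06}, in its local form \cite{KLNRS11}, lets participants answer such questions without trusting the analyst.

Raskhodnikova, Smith, Wagaman and Zavyalov \cite{RSWZ26a} introduced \emph{local node differential privacy} for this setting. In its noninteractive version, \LNDP, every node sends one randomized report about its neighborhood. Taken together, the reports must hide all the edges of any one node.

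The same authors \cite{RSWZ26b} then studied the number $\#H(G)$ of copies of a $k$-node template $H$ in an $n$-node graph $G$. Their $(\eps,0)$-\LNDP{} algorithm has error
\begin{equation}\label{eq:old}
O_k\big(n^{k-1/2}/\eps^{\vc(H)}\big)=O_k\big(n^{k-1/2}/\eps^{k-1}\big),
\end{equation}
where $\vc(H)$ is the vertex cover number. Their lower bound of $\Omega_k(n^{k-1/2})$ does not grow as $\eps$ shrinks, and it excludes edges and matchings. For edge counting, the best known bounds were $\Omega(n/\eps)$ and $O(n^{3/2}/\eps)$. We address both gaps.

\subsection{Our Results}

The \emph{error} of an algorithm is its worst-case expected absolute error. Table~\ref{tab} summarizes our bounds. The main result is the following.

\begin{theorem}[Error required for subgraph counting]\label{thm:lb}
For every $k$ there are $c,n_0>0$ such that the following holds. Let $H$ be a $k$-node template with clique number $r\ge2$. Let $n\ge n_0$, $\eps\in(0,1]$ and $\delta\in[0,c/n]$. Every $(\eps,\delta)$-\LNDP{} algorithm for $\#H$ on $n$-node graphs has error at least
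\[
c\cdot\min\Big\{n^k,\ \frac{n^{k-1/4}}{\eps},\ \frac{n^{k-1/2}}{\eps^{r-1}}\Big\}.
\]
\end{theorem}

The last term is the smallest when $n\ge\max\{\eps^{-2},\eps^{-(4r-8)}\}$. In that range, \eqref{eq:old} is optimal up to a constant factor whenever $\vc(H)=r-1$. This covers cliques and stars.

\begin{corollary}[Optimal error for cliques]\label{cor}
Let $k\ge2$, let $n,\eps,\delta$ be as in Theorem~\ref{thm:lb}, and suppose $n\ge\max\{\eps^{-2},\eps^{-(4k-8)}\}$. The optimal error for counting $k$-cliques under $(\eps,\delta)$-\LNDP{} is $\Theta_k(n^{k-1/2}/\eps^{k-1})$. For $k\in\{2,3\}$ it is $\Theta(\min\{n^k,n^{k-1/2}/\eps^{k-1}\})$, with no condition relating $n$ and $\eps$.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
Template & Previous lower bound & Previous upper bound & Optimal error\\
\midrule
Edge & $n/\eps$ & $n^{3/2}/\eps$ & $\Theta(n^{3/2}/\eps)$\\
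Triangle & $n^{5/2}$ & $n^{5/2}/\eps^2$ & $\Theta(n^{5/2}/\eps^2)$\\
$k$-clique & $n^{k-1/2}$ & $n^{k-1/2}/\eps^{k-1}$ & $\Theta(n^{k-1/2}/\eps^{k-1})$\\
Path or even cycle & $n^{k-1/2}$ & $n^{k-1/2}/\eps^{\lfloor k/2\rfloor}$ & $\widetilde\Theta(n^{k-1/2}/\eps)$\\
\bottomrule
\end{tabular}
\caption{Error under \LNDP{} for fixed $k\ge3$ and $n\ge\mathrm{poly}(1/\eps)$. Previous bounds are from \cite{RSWZ26a,RSWZ26b}. The first three rows hold for all $\delta\in[0,c/n]$, and the last for inverse-polynomial $\delta\le c/n$.}\label{tab}
\end{table}

For graphs of maximum degree $D$, \cite{RSWZ26a} count edges with error $O((D\sqrt n+n)\sqrt{\log(1/\delta)}/\eps)$. They show that the term $n/\eps$ is needed and ask whether the term $D\sqrt n$, which dominates when $D\ge\sqrt n$, is inherent. We prove that it is.

\begin{theorem}[Error required for edge counting]\label{thm:deg}
There are $c,n_0>0$ such that, for $n\ge n_0$, $\sqrt n\le D\le n$, $\eps\in(0,1]$ and $\delta\le c/n$, every $(\eps,\delta)$-\LNDP{} algorithm for counting edges has error at least $c\min\{Dn,D\sqrt n/\eps\}$ on graphs of maximum degree at most $D$.
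\end{theorem}

Corollary~\ref{cor} suggests that $\min\{n^k,n^{k-1/2}/\eps^{\vc(H)}\}$ might be the optimal error for every $H$ and $n$. This fails in two ways. First, the exponent can be much smaller than $\vc(H)$. Definition~\ref{def:tau} gives a parameter $\tau(H)\le\vc(H)$ that equals $1$ for paths, even cycles and $K_{2,t}$, and equals $2$ for odd cycles. The notation $\widetilde O$ hides factors that are polylogarithmic in $n$ and, if $\delta>0$, in $1/\delta$.

\begin{theorem}[Algorithm for subgraph counting]\label{thm:ub}
Let $H$ be a $k$-node template with an edge, $\eps\in(0,1]$ and $\delta\in(0,1)$. There is an $(\eps,\delta)$-\LNDP{} algorithm for $\#H$ with error $\widetilde O_k(n^{k-1/2}/\eps^{\tau(H)})$, and an $(\eps,0)$-\LNDP{} algorithm with error $\widetilde O_k(n^{k-1/2}/\eps^{2\tau(H)})$.
\end{theorem}

Second, the number of nodes needed for nontrivial accuracy has an exponent that does not grow with $k$.

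\begin{theorem}[Threshold for nontrivial accuracy]\label{thm:thr}
Let $H$ be a $k$-node template and $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] For all $\alpha,\delta\in(0,1)$, there is an $(\eps,\delta)$-\LNDP{} algorithm for $\#H$ with error $\alpha n^k+\widetilde O_{k,\alpha}(n^{k-1/2}/\eps^2)$.
\item[(b)] There are $c,n_0>0$, depending only on $k$, such that if $H$ is not bipartite, $n_0\le n\le c\eps^{-4}$ and $\delta\le c/n$, then every $(\eps,\delta)$-\LNDP{} algorithm for $\#H$ has error at least $cn^k$.
\end{enumerate}
\end{theorem}

For $n=\eps^{-5}$ and $\delta=n^{-2}$, part (a) gives error $o(n^k)$, whereas $n^{k-1/2}/\eps^{k-1}\ge n^k$ when $k\ge4$. So Corollary~\ref{cor} needs some condition relating $n$ and $\eps$ for every $k\ge4$.

\paragraph{What remains open.}
We do not determine the error for $k$-cliques when $\eps^{-4}\ll n\ll\eps^{-(4k-8)}$, or the exponent of $\eps$ for large $n$ when $\tau(H)>r-1$. Our lower bounds concern noninteractive algorithms with $\delta\le c/n$, while the $\eps$-independent bound of \cite{RSWZ26b} allows $\delta\le1/200$.

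\subsection{Our Techniques}

\subsubsection{Algorithm for Subgraph Counting}

As in \cite{RSWZ26b}, we split the nodes into random blocks and multiply noisy reports. The new step is to let a large pool of nodes play a degree-$2$ vertex of $H$. The nodes playing its two neighbors compute the same random-sign sketch \cite{AMS99} of their edges into the pool. The product of two sketches estimates their fraction of common neighbors. Each pool node has little influence on a sketch, so many nodes can share one pool. The server can then average the noise in each piece of $H$ before it multiplies the pieces.

\subsubsection{Lower Bound for Subgraph Counting}

The lower bound of \cite{RSWZ26b} is a reconstruction attack. We instead exhibit graph distributions whose counts differ and whose reports are hard to tell apart.

For edges, each node gets a hidden offset to its edge probabilities. To that node, a rise in the global density looks like a rise in its own offset. Integration by parts, as in the van Trees inequality \cite{GL95}, turns this into a bound of $O(n\eps^2)$ on the Fisher information.

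For cliques, we start from the parity gadget of Cai, F\"urer and Immerman \cite{CFI92}, whose two versions look the same to each node. By Theorem~\ref{thm:thr}(a), no gadget of constant size can give an exponent above $2$. We therefore combine it with a quadratic form over $\mathbb F_2$ on $N$ points, in the spirit of Thomason's graphs \cite{Tho89}. The resulting edge signs are pseudorandom, yet cliques have bias $N^{-1/2}$. Any pattern with two adjacent nodes whose other neighbors differ has bias at most $1/N$. Hence the reports carry a signal of order $N^{-1/2}$ only when they cover all edges of an $r$-clique. That takes $r-1$ reports, and each costs a factor of $\eps$.

To make this precise for arbitrary randomizers, we switch the nodes from one version of the gadget to the other gradually. The two endpoints of an edge then hold inconsistent views, which the server could detect. We hide the inconsistency by extrapolating the low-degree part of each randomizer outside the Boolean cube. The high-degree part carries very little signal and is switched separately.

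\subsection{Related Work}

\paragraph{Node DP.}
Node-private subgraph counting began in the central model \cite{BBDS13,CZ13,KNRS13}. The works closest to ours are \cite{RSWZ26a,RSWZ26b}. Lemma~\ref{lem:normal} borrows from \cite{RSWZ26a} the use of the Bhattacharyya distance to split a privacy guarantee among the nodes.

\paragraph{Local DP.}
For tabular data, local privacy shrinks the effective sample size by a factor of $\eps^2$ \cite{DJW13}. Amorino and Gloter \cite{AG23} show that this loss multiplies when the coordinates of a record are privatized separately. Our bound has the same form. Their records are independent, whereas here a node sees part of $\Theta(n^{k-1})$ overlapping copies of $H$.

\paragraph{Local Edge DP.}
Noninteractive subgraph counting under edge privacy is studied in \cite{ELRS25,SPHH25}. Chen and Peng \cite{CP26} recently found the optimal dependence on $n$ with interaction. One of their algorithms also uses random signs to join local computations.

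\subsection{Organization}

Section~\ref{sec:prelim} defines the problem and the model. Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:lb} proves the lower bounds. Appendix~\ref{app} states the standard tools we use.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Subgraph count]
The count $\#H(G)$ is the number of injections $V(H)\to V(G)$ that map edges to edges, divided by $|\Aut(H)|$.
\end{definition}

We identify a vector-valued function $f$ on $\{\pm1\}^m$ with its multilinear extension $f(y)=\sum_S\hat f(S)y^S$, where $y^S=\prod_{j\in S}y_j$. We write $\partial_Jf$ for its derivative in the variables indexed by $J$. A bound on $\|f\|$ over $\{\pm1\}^m$ also holds for $f$ and all $\partial_Jf$ over $[-1,1]^m$. For a probability measure $\nu$, the space $L^2_0(\nu)$ consists of the mean-zero functions in $L^2(\nu)$.

\subsection{Local Node Differential Privacy}

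Two graphs on $[n]$ are \emph{node neighbors} if all pairs on which they differ contain a common node. We write $P\approx_{\eps,\delta}Q$ if $P(Y)\le e^\eps Q(Y)+\delta$ and $Q(Y)\le e^\eps P(Y)+\delta$ for all events $Y$.

\begin{definition}[\LNDP{} \cite{RSWZ26a}]
A noninteractive local algorithm draws a public random string $\rho$. Each node $i$ then independently applies a randomizer $\mathcal R_{i,\rho}$ to its neighborhood, and a server postprocesses the reports. The algorithm is \emph{$(\eps,\delta)$-\LNDP} if, for every $\rho$, the laws $P,Q$ of the vector of reports on any two node neighbors satisfy $P\approx_{\eps,\delta}Q$.
\end{definition}

\section{Algorithm for Subgraph Counting with \LNDP}\label{sec:alg}

In this section we prove Theorem~\ref{thm:ub} and deduce Theorem~\ref{thm:thr}(a).

\begin{definition}\label{def:tau}
Let $I$ be an independent set of degree-$2$ vertices of $H$, possibly empty. A \emph{piece} is a connected component $P$ of $H-I$. Let $C_P$ be a smallest vertex cover of $P$ that contains every vertex of $P$ adjacent to $I$. Define $\tau(H)=\min_I\max_P|C_P|$.
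\end{definition}

\paragraph{The algorithm.}
Fix an optimal $I$, and let $\tau=\tau(H)$ and $\Lambda=2\sqrt{\ln n}$. The noise has mean zero and standard deviation $\sigma\ge1$, and $m=\lceil\sigma^{2\tau}\rceil$. For approximate privacy it is Gaussian, with $\sigma=\Theta(k\Lambda^k\sqrt{\ln(2/\delta)}/\eps)$, and we set $M=m$. For pure privacy it is Laplace, with $\sigma=\Theta(k\Lambda^k/\eps)$, and we set $M=m^2$. We show that the error is $O_k(n^{k-1/2}\sqrt M)$. This is trivial if $n<kM$, so assume $n\ge kM$.
\begin{enumerate}
\item Use a public random permutation to form $b=\lfloor n/(kM)\rfloor$ disjoint blocks. A block has a \emph{pool} $W_v$ of $M$ nodes for each $v\in I$, and $m$ \emph{tuples} for each piece $P$, all disjoint. A tuple has one node playing each vertex of $P$. Each pool node $l$ gets a public uniform sign $s_l$.
\item A node $i$ playing $u\in C_P$ computes, for each neighbor $v\in I$ of $u$, the sketch
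\[
M^{-1/2}\sum_{l\in W_v}s_l\mathbf 1[\{i,l\}\in E(G)],
\]
clipped to $[-\Lambda,\Lambda]$. Let $X_i$ be the product of these sketches and the indicator that $i$ has all the edges within its tuple that $P$ requires. The node releases $X_i$ plus noise.
\item In each block, the server multiplies the reports within each tuple. It lets $Y_P$ be the average of these products over the tuples for $P$, and sets $Y=\prod_PY_P$.
\item The server averages $Y$ over the blocks, clips the result to $[0,1]$, and multiplies it by $k!\binom nk/|\Aut(H)|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\emph{(Privacy.)} Fix the public randomness. Rewiring a tuple node changes at most $k$ of the values $X_i$, each by at most $2\Lambda^k$. Rewiring a pool node changes at most $2m$ values, each by at most $\Lambda^k/\sqrt M$. So $(X_i)_i$ has sensitivity at most $2k\Lambda^k$, in $\ell_2$ if $M=m$ and in $\ell_1$ if $M=m^2$. Fact~\ref{f:mech} gives privacy.

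\emph{(Accuracy.)} By Hoeffding's inequality, some sketch is clipped with probability at most $2k/n$. It thus suffices to analyze the estimator without clipping. Let $t$ be the probability that a uniform injection $V(H)\to[n]$ maps edges to edges.

Fix the permutation and expand $Y$ by choosing one tuple per piece. In each term, every pool occurs in exactly two sketches. Their product has expectation equal to the fraction of the pool adjacent to both sketching nodes. Hence the conditional mean $\bar Y$ of $Y$ is an average of indicators that certain injections into the block map edges to edges. Over the permutation, each of these injections is uniform, so $\E\bar Y=t$. Two injections into different blocks are within total variation distance $k^2/n$ of an independent pair. So the average of $\bar Y$ over the blocks has variance $O_k(1/b)$.

Given the permutation and the signs, the $Y_P$ are independent. Since $m\ge\sigma^{2\tau}$, their conditional second moments are at most
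\[
\Big(\frac1m\sum_{\text{tuples}}\prod_iX_i\Big)^2+\frac1{m^2}\sum_{\text{tuples}}\prod_i(X_i^2+\sigma^2)\le\frac2m\sum_{\text{tuples}}\prod_i(1+X_i^2).
\]
The sketches are $1$-subgaussian in the signs, so H\"older's inequality gives $\E[Y^2\mid\text{permutation}]=O_k(1)$. The blocks are independent given the permutation. The average of $Y$ therefore has mean $t$ and variance $O_k(1/b)=O_k(M/n)$.
\end{proof}

The next proof uses a spectral argument of Borgs, Chayes and Lov\'asz \cite{BCL10}.

\begin{proof}[Proof of Theorem~\ref{thm:thr}(a)]
Let $\mathcal F$ be the class of graphs obtained from a simple graph by replacing every edge with a path of length at least $4$. Every $F\in\mathcal F$ has $\tau(F)\le2$: on each path, put into $I$ the first and last interior vertices, and further vertices so that consecutive ones are at distance $2$ or $3$.

We claim that the homomorphism densities $t(F,\cdot)$, $F\in\mathcal F$, determine the density of every simple graph in a graphon $W$. Fix a graph and replace one of its edges by a path of length $\ell\ge1$. By the spectral decomposition of $W$, the resulting density is $\sum_s\beta_s\lambda_s^\ell$, where the $\lambda_s$ are the nonzero eigenvalues. Both $(\beta_s)$ and $(\lambda_s)$ are square-summable. So this density is $\int\lambda^{\ell-1}d\mu$ for a finite signed measure $\mu$ on $[-1,1]\setminus\{0\}$. The values for $\ell\ge4$ determine $\lambda^3\,d\mu$, hence $\mu$, hence the value for $\ell=1$. Applying this to one edge at a time proves the claim.

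The class $\mathcal F$ contains the one-vertex graph and is closed under disjoint unions. Its densities thus span an algebra that contains the constants and separates graphons. By Fact~\ref{f:graphon} and the Stone--Weierstrass theorem, $t(H,\cdot)$ is uniformly within $\alpha$ of a finite linear combination of them. Estimate each term using Theorem~\ref{thm:ub}, splitting the privacy budget evenly. Injective and homomorphism densities differ by $O_{k,\alpha}(1/n)$, so the bound follows.
\end{proof}

\section{Error Required for Subgraph Counting with \LNDP}\label{sec:lb}

We put the randomizers in a normal form in Section~\ref{sec:normal}. Section~\ref{sec:edge} proves Theorem~\ref{thm:deg} and the case $r=2$ of Theorem~\ref{thm:lb}. Section~\ref{sec:hard} derives the case $r\ge3$ from a key lemma, which Sections~\ref{sec:hybrid}--\ref{sec:der} prove.

Throughout we assume $\eps\ge n^{-1/2}$. This loses nothing, since raising $\eps$ to $n^{-1/2}$ preserves privacy and leaves the claimed bounds unchanged. In particular, $\delta\le\min\{\eps^2,1/100\}$.

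\subsection{A Normal Form for Randomizers}\label{sec:normal}

Given $r\ge2$, choose disjoint \emph{parts} $U_1,\dots,U_r\subseteq[n]$ of size $\lfloor n/(r+1)\rfloor$. Let $V$ be their union and $U_0=[n]\setminus V$. For $i\in V$, let $u(i)$ be the index of its part, and let $V_i=V\setminus U_{u(i)}$.

Our graphs have no edges inside a part. Unless stated otherwise, all pairs meeting $U_0$ are edges. The reports of $U_0$ then have a fixed law, and we ignore them. The remaining pairs are \emph{cross pairs}. For these, let $A_{ij}=1$ if $\{i,j\}$ is an edge and $A_{ij}=-1$ otherwise. The input of node $i\in V$ is its row $A_i\in\{\pm1\}^{V_i}$. We include the server's coins in $\rho$ and fix $\rho$.

\begin{lemma}[Normal form]\label{lem:normal}
For $i\in V$ there are probability measures $\nu_i$ and maps $f_i:\{\pm1\}^{V_i}\to L_0^2(\nu_i)$ with the following properties.
\begin{enumerate}
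\item[(a)] The law with density $1+f_i(A_i)$ with respect to $\nu_i$ is within total variation distance $2\delta$ of $\mathcal R_{i,\rho}(A_i)$.
\item[(b)] Pointwise, $|f_i(A_i)|\le3\eps$ and $1+f_i(A_i)\ge1/3$.
\item[(c)] Let $\eps c_{ij}$ be the largest change of $f_i$, in $L^2(\nu_i)$, caused by flipping coordinate $j$. Set $c_{ij}=0$ for $j\notin V_i$. Then $\sum_ic_{ij}^2\le66r$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_i$ be the law of the report of $i$ on some fixed row. Any two rows arise from node neighbors, so $\mathcal R_{i,\rho}(A_i)\approx_{\eps,\delta}\nu_i$. Let $g$ be the density of the absolutely continuous part of $\mathcal R_{i,\rho}(A_i)$, and let $\bar g$ be $g$ clipped to $[e^{-\eps},e^\eps]$. Passing from $\mathcal R_{i,\rho}(A_i)$ to $\bar g\,d\nu_i$ removes mass at most $\delta$ and adds mass at most $\delta$. So $f_i(A_i)=\bar g-\int\bar g\,d\nu_i$ satisfies (a) and (b).

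For (c), write $\mathrm{BC}(P,Q)=\int\sqrt{dP\,dQ}$. All $p,q\ge0$ satisfy
\[
2\cosh(\eps/2)\sqrt{pq}\ge p+q-(p-e^\eps q)_+-(q-e^\eps p)_+.
\]
Hence $P\approx_{\eps,\delta}Q$ implies $\mathrm{BC}(P,Q)\ge(1-\delta)/\cosh(\eps/2)\ge e^{-3\eps^2}$.

Fix $j$ and a part $U$ not containing $j$. For each $i\in U$, choose a row attaining the maximum in (c). These rows involve disjoint sets of pairs, so they occur together in one graph. Flipping coordinate $j$ in all of them gives a node neighbor. Let $\mathrm{BC}_i$ be the coefficient between the two laws of the report of $i$. Since $\mathrm{BC}$ is multiplicative over products,
\[
\sum_{i\in U}(1-\mathrm{BC}_i)\le-\ln\prod_{i\in U}\mathrm{BC}_i\le3\eps^2.
\]
Also $|\bar g-\bar g'|\le2\sqrt e\,|\sqrt g-\sqrt{g'}|$, so $\eps^2c_{ij}^2\le8e(1-\mathrm{BC}_i)$. Summing over $i\in U$ and over the parts proves (c).
\end{proof}

The \emph{normalized reports} are drawn independently with densities $1+f_i(A_i)$. On each of our graphs, their joint law is within $2n\delta$ of the true one. We take densities with respect to $\nu=\prod_i\nu_i$, and $\|\cdot\|$ denotes the $L^2(\nu)$ norm. By Parseval's identity,
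\begin{equation}\label{eq:pars}
\sum_S\|\hat f_i(S)\|^2\le9\eps^2,\qquad\sum_{S\ni j}\|\hat f_i(S)\|^2\le\eps^2c_{ij}^2.
\end{equation}

\subsection{Templates with an Edge}\label{sec:edge}

Use two parts and fix $\beta\in(0,1/6]$. Give each $i\in V$ an independent offset $x_i$ with density $\cos^2(\pi x/2)$ on $[-1,1]$. For $\theta\in[0,1]$, make each cross pair $\{i,j\}$ an edge independently with probability $\beta(3+\theta+x_i+x_j)$.

\begin{lemma}[Information about the density]\label{lem:fisher}
Let $\Phi$ be a function of the normalized reports and $\Psi$ a function of the graph, both with values in $[0,1]$. For an absolute constant $C$,
\[
\Big|\frac d{d\theta}\E_\theta\Phi\Big|\le C\eps\sqrt n\,\big(\E_\theta|\Phi-\Psi|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $L_i=1+f_i(A_i)$ and $L=\prod_iL_i$, so the reports have density $\E_\theta L$. Put $\psi_i=f_i/L_i$ and $\phi_{ij}=\partial_jf_i/L_i$. For a function of the graph, let $\partial_{ij}$ be half the difference between its values at $A_{ij}=1$ and $A_{ij}=-1$. Only $L_i$ and $L_j$ depend on $A_{ij}$, and $A_{ij}^2=1$. Therefore
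\begin{align*}
\partial_{ij}L&=L\,(\phi_{ij}+\phi_{ji}-2A_{ij}\phi_{ij}\phi_{ji}),\\
\partial_{ij}(L\psi_i)&=L\,(\phi_{ij}+\psi_i\phi_{ji}-2A_{ij}\phi_{ij}\phi_{ji}).
\end{align*}
Summing the first identity over ordered cross pairs gives
\[
\frac d{d\theta}\E_\theta L=2\beta\sum_{(i,j)}\E_\theta\big[L(\phi_{ij}-A_{ij}\phi_{ij}\phi_{ji})\big].
\]
Integration by parts in $x_i$ gives $2\beta\sum_j\E_\theta\,\partial_{ij}(L\psi_i)=\E_\theta[s_iL\psi_i]$, where $s_i=\pi\tan(\pi x_i/2)$ and $\E s_i^2=\pi^2$. Use this and the second identity to eliminate $\sum_j\phi_{ij}$. We obtain $\frac d{d\theta}\E_\theta L=\E_\theta[LS]$, where
\[
S=\sum_is_i\psi_i-2\beta\sum_{(i,j)}(\psi_i-A_{ij}\phi_{ij})\phi_{ji}.
\]

Now view $S$ as a function of the offsets, the graph and the reports, and condition on the first two. The reports are then independent, and $\psi_i$ and $\phi_{ij}$ are mean-zero functions of report $i$. So $S$ has conditional mean zero, and terms involving different sets of reports are orthogonal. The numerator of $\psi_i-A_{ij}\phi_{ij}$ is $f_i$ with coordinate $j$ set to $0$. By Lemma~\ref{lem:normal}, both $|\psi_i|$ and $|\psi_i-A_{ij}\phi_{ij}|$ are at most $9\eps$, and $\E_\theta\phi_{ji}^2\le\eps^2c_{ji}^2$. Thus $\E_\theta S^2=O(n\eps^2)$. Finally,
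\[
\frac d{d\theta}\E_\theta\Phi=\E_\theta[\Phi S]=\E_\theta[(\Phi-\Psi)S],
\]
and Cauchy--Schwarz completes the proof.
\end{proof}

By Jensen's inequality, the lemma remains true after averaging over $\rho$.

\begin{lemma}[From information to error]\label{lem:err}
Let $M\ge1$ and $\kappa>0$. Let $T$ be a graph statistic with $\frac d{d\theta}\E_\theta T\ge\kappa$ and $\Var_\theta T\le M^2\kappa^2/n$ for all $\theta$. Suppose the algorithm estimates $T$ with error $\alpha$ on a set of graphs that has probability at least $1-1/n$ for every $\theta$. If $1/n$ and $n\delta$ are small enough in terms of $M$, then $\alpha=\Omega_M(\kappa/(\eps\sqrt n))$.
\end{lemma}

\begin{proof}
Let $\theta_1=\min\{1,10M/(\eps\sqrt n)\}$ and $g=\E_{\theta_1}T-\E_0T$. Then $g\ge\kappa\theta_1\ge10M\kappa/\sqrt n$. Let $\Psi$ be $(T-\E_0T)/g$ clipped to $[0,1]$, and define $\Phi$ in the same way from the output on the normalized reports. The variance bound gives $\E_{\theta_1}\Psi-\E_0\Psi\ge0.8$. For all $\theta$,
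\[
\E_\theta|\Phi-\Psi|\le e_0:=\alpha/g+1/n+2n\delta.
\]
Integrating Lemma~\ref{lem:fisher} over $[0,\theta_1]$ yields $0.8-2e_0\le10CM\sqrt{e_0}$. So $e_0=\Omega_M(1)$ and $\alpha=\Omega_M(g)$. The claim follows because $\theta_1\ge1/(\eps\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb} for $r=2$]
Take $\beta=1/6$ and $T=\#H$. The probability that a given injection maps edges to edges is nondecreasing in $\theta$. Its derivative is $\beta$ if the injection maps a fixed edge of $H$ to a cross pair and all other vertices to $U_0$. So we may take $\kappa=\Omega_k(n^k)$. Fact~\ref{f:es} gives $\Var_\theta T=O_k(n^{2k-1})$, and Lemma~\ref{lem:err} gives error $\Omega_k(n^{k-1/2}/\eps)$. This argument applies to every $H$ with an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Make the nodes of $U_0$ isolated, take $\beta=D/(12n)$, and let $T$ be the number of edges. Then $\kappa=\Theta(Dn)$ and $\Var_\theta T=O(\beta^2n^3+\beta n^2)=O(D^2n)$. Every degree is dominated by a binomial variable of mean at most $D/6$. So some degree exceeds $D$ with probability at most $n2^{-D}\le1/n$. Apply Lemma~\ref{lem:err}.
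\end{proof}

\subsection{Hard Distributions and Their Properties}\label{sec:hard}

Now let $r\ge3$ and $N=16^b$ for an integer $b\ge1$. On $\mathbb F_2^{4b}$, define
\[
q(a)=(-1)^{a^{(1)}a^{(2)}+a^{(3)}a^{(4)}+\dots+a^{(4b-1)}a^{(4b)}},\qquad\chi(a,a')=q(a+a')q(a)q(a').
\]
The function $\chi$ is a character in each argument, and
\begin{equation}\label{eq:gauss}
\E_a\chi(a,a')=\mathbf 1[a'=0],\qquad\E_a\,q(a)\chi(a,a')=N^{-1/2}q(a').
\end{equation}
Let $\eta=11^{-4r}$, and define $\gamma>0$ by $2r(14\gamma)^2=\eta$.

\begin{definition}[Hard distributions]
Each $i\in V$ gets an independent \emph{label}. It consists of a uniform $a_i\in\mathbb F_2^{4b}$ and signs $\xi_{i,v}$, $v\in[r]\setminus\{u(i)\}$, that are uniform subject to $\prod_v\xi_{i,v}=q(a_i)$. For a cross pair, put
\[
w_{ij}=\chi(a_i,a_j)\,\xi_{i,u(j)}\,\xi_{j,u(i)}.
\]
A cross pair is \emph{twisted} if it lies in $U_1\cup U_2\cup U_3$. In the distribution $\mathcal G_+$, the $A_{ij}$ are independent given the labels, with means $\gamma w_{ij}$. In $\mathcal G_-$, the means of the twisted pairs are negated.
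\end{definition}

For a set $F$ of cross pairs, let $w_F=\prod_{\{i,j\}\in F}w_{ij}$, and let $\Gamma_F(i)$ be the set of neighbors of $i$ in $F$. We write $\E_K$ for the expectation over the labels of the nodes in $K$.

\begin{lemma}[Averaging over labels]\label{lem:avg}
Let $F$ be a set of cross pairs.
\begin{enumerate}
\item[(a)] $\E_{\{i\}}w_F=0$ unless the numbers $|\Gamma_F(i)\cap U_v|$, $v\in[r]\setminus\{u(i)\}$, all have the same parity.
\item[(b)] If $i\in K$ and $\Gamma_F(i)\ne\emptyset$, then $\E[(\E_Kw_F)^2]\le1/N$.
\item[(c)] If $i,j\in K$, $\{i,j\}\in F$ and $\Gamma_F(i)\setminus\{j\}\ne\Gamma_F(j)\setminus\{i\}$, then $\E[(\E_Kw_F)^2]\le1/N^2$.
\item[(d)] $\E w_F\ge0$, and $\E w_F=N^{-1/2}$ if $F$ is an $r$-clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_S=\sum_{l\in S}a_l$. The factor of $w_F$ that depends on the label of $i$ is
\[
\chi(a_i,a_{\Gamma_F(i)})\prod_v\xi_{i,v}^{|\Gamma_F(i)\cap U_v|}.
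\]
Given $a_i$, the product over $v$ has mean zero unless its exponents have a common parity $e_i\in\{0,1\}$. In that case it equals $q(a_i)^{e_i}$. This proves (a).

For (b) and (c), Jensen's inequality lets us take $K=\{i\}$ and $K=\{i,j\}$. By \eqref{eq:gauss}, $|\E_{\{i\}}w_F|$ is $0$, $\mathbf 1[a_{\Gamma_F(i)}=0]$ or $N^{-1/2}$. This proves (b).

For (c), let $S=\Gamma_F(i)\setminus\{j\}$ and $S'=\Gamma_F(j)\setminus\{i\}$. Unless it vanishes by (a),
\[
\E_Kw_F=\pm\E_{a_i,a_j}\,q(a_i)^{e_i}q(a_j)^{e_j}\chi(a_i,a_j)\chi(a_i,a_S)\chi(a_j,a_{S'}).
\]
If $e_i=0$, averaging over $a_i$ forces $a_j=a_S$, so the absolute value is $1/N$. The case $e_j=0$ is symmetric. If $e_i=e_j=1$, averaging over $a_i$ leaves $\pm N^{-1/2}q(a_S)\chi(a_j,a_S+a_{S'})$. So the absolute value is $N^{-1/2}\mathbf 1[a_S=a_{S'}]$. Since $S\neq S'$, this event has probability $1/N$.

For (d), average over all signs $\xi$. What remains is either $0$ or an expectation that splits into $2b$ equal real factors, one for each pair of coordinates. Hence it is nonnegative. If $F$ is an $r$-clique on the node set $K$, then $w_F=q(a_K)$, which has mean $N^{-1/2}$.
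\end{proof}

\paragraph{Key lemma.} Let $p_\pm$ be the density of the normalized reports under $\mathcal G_\pm$.

\begin{lemma}[Indistinguishability]\label{lem:key}
If $\eps\le1/200$, then $\|p_+-p_-\|_1^2=O_r\big(n\eps^{2r-2}/N+n\eps^4/N^2\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb} for $r\ge3$]
If $\eps$ exceeds a constant depending on $k$, Section~\ref{sec:edge} already gives the bound. So assume $\eps$ is small. Let $N$ be the least power of $16$ above $C\max\{1,\sqrt n\eps^2,n\eps^{2r-2}\}$, for a large $C=C(r)$. By Lemmas~\ref{lem:normal} and~\ref{lem:key}, for every $\rho$ the laws of the true reports under $\mathcal G_+$ and $\mathcal G_-$ are within total variation distance $1/2$.

Consider an injection $V(H)\to[n]$ that maps no edge inside a part. Let $E'$ be the set of cross pairs in the image of $E(H)$. Under $\mathcal G_\pm$, the injection maps edges to edges with probability
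\[
2^{-|E'|}\sum_{F\subseteq E'}(\pm1)^{\#\{\text{twisted pairs in }F\}}\gamma^{|F|}\,\E w_F.
\]
By Lemma~\ref{lem:avg}(d), every term is at least as large under $\mathcal G_+$ as under $\mathcal G_-$. There are $\Omega_k(n^k)$ injections that map a fixed $r$-clique of $H$ to distinct parts and all other vertices to $U_0$. The image of that clique has three twisted pairs. So the expected counts differ by $g=\Omega_k(n^k/\sqrt N)$.

Suppose the algorithm has error $\alpha$, and compare its output with the midpoint of the two expectations. By Fact~\ref{f:es} and Markov's inequality, this test errs with probability at most $2(\alpha+O_k(n^{k-1/2}))/g$ under each distribution. The two error probabilities sum to at least $1/2$, so $\alpha\ge g/8-O_k(n^{k-1/2})$. Since $N/n=O_k(1/n+\eps^2)$ is small, $\alpha=\Omega_k(n^k/\sqrt N)$, as claimed.
\end{proof}

We now prove Lemma~\ref{lem:key}.

\subsection{Interpolating Between the Two Distributions}\label{sec:hybrid}

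\paragraph{Splitting the randomizers.}
Let $d_0=\lfloor\frac12\log_{11}(1/\eps)\rfloor\ge1$. Lagrange interpolation gives weights $\vartheta_0,\dots,\vartheta_{d_0}$ such that $\sum_m\vartheta_m(m/(2d_0))^d=1$ for $0\le d\le d_0$. They satisfy
\[
\sum_m|\vartheta_m|\le\sum_m\frac{(2d_0)^{d_0}}{m!\,(d_0-m)!}\le(4e)^{d_0}\le11^{d_0}\le\eps^{-1/2}.
\]
Define
\[
g_l(y)=\sum_m\vartheta_m\,f_l\Big(\frac{m}{2d_0}\,y\Big),\qquad h_l=f_l-g_l.
\]
We evaluate $g_l$ on $[-2,2]^{V_l}$ and $h_l$ on $[-1,1]^{V_l}$, so $f_l$ is only evaluated on $[-1,1]^{V_l}$. On these domains, Lemma~\ref{lem:normal} gives $|g_l|\le3\sqrt\eps$ and $|h_l|\le6\sqrt\eps$. For $\phi_l\in\{g_l,h_l\}$, we also have
\begin{equation}\label{eq:split}
\|\partial_J\phi_l\|\le\min_{j\in J}c_{lj}\ \ (J\neq\emptyset),\qquad\|\hat\phi_l(S)\|\le7^{|S|}\|\hat f_l(S)\|,\qquad\hat h_l(S)=0\ \ (|S|\le d_0).
\end{equation}
For the middle bound, $\hat g_l(S)$ is $\hat f_l(S)$ times a scalar. That scalar is $1$ if $|S|\le d_0$, and otherwise has absolute value at most $11^{d_0}2^{-|S|}\le5.5^{|S|}$.

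\paragraph{The hybrid experiment.}
Let $s,t\in[-1,1]$. Draw the labels, and draw independent \emph{flags} $\sigma_l\in\{\pm1\}$ of mean $t$. Given these, draw independently for each cross pair a triple $(A_{ij},y_{ij},y_{ji})\in\{\pm1\}\times\{\pm2\}^2$, with $A_{ji}=A_{ij}$, such that:
\begin{itemize}
\item the product of any two of the three variables has mean $1$;
\item their means are $\gamma w_{ij}\cdot(s,\sigma_i,\sigma_j)$ for a twisted pair, and $\gamma w_{ij}\cdot(1,1,1)$ otherwise.
\end{itemize}
Such a triple exists. For means $(m_0,m_1,m_2)$, give $(A,y,y')$ the probability
\[
\tfrac18\big[(1+Ay/4)(1+Ay'/4)+m_0A+m_1y/4+m_2y'/4\big]\ge\tfrac18\big[\tfrac14-2\gamma\big]>0.
\]
From now on, let
\[
L_l=1+g_l(y_l)+h_l(A_l),\qquad p_{s,t}=\E\prod_{l\in V}L_l,
\]
where $y_l=(y_{lj})_{j\in V_l}$. Each $L_l$ is a probability density, and $L_l\ge1-9\sqrt\eps\ge1/3$.

\paragraph{Configurations.}
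Expand $\prod_lL_l$ into monomials. In a term, which we call a \emph{configuration}, each node $l$ is either \emph{silent} or \emph{active}. A silent node contributes $1$. An active node has a \emph{type} $\phi_l\in\{g_l,h_l\}$ and a set $S_l\subseteq V_l$, and contributes $\hat g_l(S_l)y_l^{S_l}$ or $\hat h_l(S_l)A_l^{S_l}$ accordingly. It \emph{uses} the pairs $\{l,j\}$ with $j\in S_l$.

Let $F$ be the set of pairs used by exactly one endpoint, and let $d_l$ be the number of twisted pairs used by $l$ alone. A pair used twice has expectation $1$. Hence
\begin{equation}\label{eq:exp}
p_{s,t}=\sum_{\text{configurations}}\gamma^{|F|}\,\E[w_F]\prod_{l\text{ active}}\mu_l\,\hat\phi_l(S_l),\qquad
\mu_l=\begin{cases}t^{\,d_l\bmod2}&\phi_l=g_l,\\ s^{d_l}&\phi_l=h_l.\end{cases}
\end{equation}
When $s=t=\pm1$, we have $\mu_l=(\pm1)^{d_l}$ for both types. Summing over types then gives the monomial expansion of $p_\pm$. So $p_{1,1}=p_+$ and $p_{-1,-1}=p_-$, and it suffices to bound $\|\partial_sp_{s,t}\|_1$ and $\|\partial_tp_{s,t}\|_1$ uniformly.

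Fix $(s,t)$ and one of the two derivatives. By the product rule, it is a sum over configurations with a distinguished active node $i$, the \emph{root}. The \emph{contribution} of a rooted configuration is its term in \eqref{eq:exp}, with $\mu_i$ replaced by its derivative $\dot\mu_i$. Note that $|\dot\mu_i|\le2^{|S_i|}$.

\subsection{Bounding Groups of Configurations}\label{sec:local}

The following quantity lets us add contributions in squares rather than in absolute values. For $B\subseteq V$, a \emph{$B$-tensor} is an element of $\bigotimes_{l\in B}L_0^2(\nu_l)$ that may depend on the outcome of the hybrid experiment. For $\Delta\in L^2(\nu)$ and $\lambda\ge1$, define
\[
\|\Delta\|_{B,\lambda}^2=\inf\Big\{\sum_{B'\supseteq B}\lambda^{|B'|}\,\E\|u_{B'}\|^2\ :\ \Delta=\E\sum_{B'\supseteq B}u_{B'}\prod_{l\notin B'}L_l\Big\},
\]
where each $u_{B'}$ is a $B'$-tensor. Representations can be added, so $\|\cdot\|_{B,\lambda}$ satisfies the triangle inequality.

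\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item[(a)] $\|\Delta\|_1\le\|\Delta\|_{\emptyset,3}$.
\item[(b)] Let $\Delta=\sum_\pi\Delta_\pi$ and $B_\pi\supseteq B$. If each set $B'$ contains $B_\pi$ for at most $M^{|B'|}$ indices $\pi$, then $\|\Delta\|_{B,\lambda}^2\le\sum_\pi\|\Delta_\pi\|_{B_\pi,M\lambda}^2$.
\item[(c)] Let $u$ be a $B$-tensor, and let $L'_l$ be random densities that always satisfy $\sum_{l\notin B}\|L_l'-L_l\|^2\le M$. Then $\big\|\E[u\prod_{l\notin B}L'_l]\big\|_{B,\lambda}^2\le e^{\lambda M}\lambda^{|B|}\,\E\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the outcome of the experiment. Under the product measure with density $\prod_lL_l$, the functions $u_{B'}/\prod_{l\in B'}L_l$ are orthogonal. Their second moments are at most $3^{|B'|}\|u_{B'}\|^2$. Apply Cauchy--Schwarz and average over the outcome.

(b) Add the representations and apply Cauchy--Schwarz for each $B'$.

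(c) Expanding $L'_l=L_l+(L_l'-L_l)$ gives a representation with $u_{B'}=u\prod_{l\in B'\setminus B}(L'_l-L_l)$. Its cost is $\lambda^{|B|}\,\E\big[\|u\|^2\prod_{l\notin B}(1+\lambda\|L'_l-L_l\|^2)\big]$.
\end{proof}

We next group configurations by how they meet a small set $K$ of nodes from distinct parts, and average over $K$ only, as in the cavity method of statistical physics. A node is \emph{marked} if it is an active node of $K$, or an active node outside $K$ whose set meets $K$.

The \emph{pattern} $\pi$ of a configuration on $K$ records the set $B_\pi$ of marked nodes and, for each $l\in B_\pi$, its type and $J_l=S_l\cap K$. The \emph{extension} is $X=(S_l)_{l\in B_\pi\cap K}$. Given the pattern, the extension determines who uses each pair meeting $K$. In particular, it determines the set $F(X)$ of pairs of $F$ that meet $K$.

Below, $C$ denotes constants that depend only on $r$ and $\lambda$, and $\lambda$ only takes values that depend on $r$. At most $C^{|B'|}$ patterns on $K$ have $B_\pi\subseteq B'$. Writing $c_{lK}^2=\sum_{j\in K}c_{lj}^2$, Lemma~\ref{lem:normal}(c) gives
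\begin{equation}\label{eq:sum}
\sum_{R\subseteq V}C^{|R|}\prod_{l\in R}c_{lK}^2\le\exp(66r^2C)=O_r(1).
\end{equation}

\begin{lemma}[One pattern]\label{lem:pattern}
Fix $K$, a pattern $\pi$ on $K$, a root $i\in B_\pi\cap K$ and a family $\mathcal X$ of extensions. For $l\in B_\pi\cap K$, let $\mathcal S_l$ be the family of sets $S_l$ that occur in $\mathcal X$. Suppose that $|\mathcal S_l|>1$ for at most $\max\{2,r-2\}$ nodes $l$, and that $\E[(\E_Kw_{F(X)})^2]\le\zeta$ for all $X\in\mathcal X$. Then the total contribution $\Delta$ of the configurations with root $i$, pattern $\pi$ and extension in $\mathcal X$ satisfies
\[
\|\Delta\|_{B_\pi,\lambda}^2\le C^{|B_\pi|}\,\zeta\prod_{l\in B_\pi\setminus K}\Big(\min_{j\in J_l}c_{lj}^2\Big)\prod_{l\in B_\pi\cap K}\Big(\sum_{S\in\mathcal S_l}\eta^{|S|}\|\hat f_l(S)\|^2\Big).
\]
\end{lemma}

\begin{proof}
\emph{Summing over the nodes outside $K$.} A superscript $K$ means that the variables of all pairs meeting $K$ are set to $0$. The choices of an unmarked node $l\notin K$ sum to $L_l^K$. The choices of a marked node $l\notin K$ sum to $(\partial_{J_l}\phi_l)^K$ times its variables indexed by $J_l$. Take the expectation over the pairs meeting $K$, and then over the flags and labels of $K$. This gives
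\[
\Delta=\E\Big[Z\prod_{l\in B_\pi\setminus K}(\partial_{J_l}\phi_l)^K\prod_{l\notin B_\pi\cup K}L_l^K\Big],\qquad
Z=\sum_{X\in\mathcal X}\kappa_X\,Y_X\prod_{l\in B_\pi\cap K}\hat\phi_l(S_l),
\]
where $Y_X=\E_Kw_{F(X)}$. The scalar $\kappa_X$ is the product of $\gamma^{|F(X)|}$, of $\dot\mu_i$, of $\mu_l$ for the other active $l\in K$, and of a factor $s$ or $\sigma_l$ for each twisted pair in $F(X)$ whose user $l$ lies outside $K$. In particular, it does not depend on the labels.

By \eqref{eq:split}, $\|L_l^K-L_l\|\le3\sum_{j\in K}c_{lj}$ for $l\notin K$. Also $\|1-L_l\|\le1$ for the silent nodes of $K$. So Lemma~\ref{lem:norm}(c) and \eqref{eq:split} give
\begin{equation}\label{eq:Z}
\|\Delta\|_{B_\pi,\lambda}^2\le C^{|B_\pi|}\,\E\|Z\|^2\prod_{l\in B_\pi\setminus K}\min_{j\in J_l}c_{lj}^2.
\end{equation}

\emph{Orthogonality.} Let $T(X)$ be the symmetric difference of the sets in $X$. We claim that $\E[Y_XY_{X'}]=0$ if $T(X)\ne T(X')$. Pick $l\in T(X)\triangle T(X')$. Then $l\notin K$, because the pattern is fixed.

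Consider the indices $u(j)\ne u(l)$ of the nodes $j\in K$ with $|\mathcal S_j|>1$. There are exactly $2$ of them or at most $r-2$. In either case they lie in a subset of $[r]\setminus\{u(l)\}$ of even size. Negate $\xi_{l,v}$ for all $v$ in that subset. This preserves the law of the labels. It multiplies $Y_XY_{X'}$ by $(-1)^{\#\{j\,:\,l\in S_j\triangle S'_j\}}=-1$, which proves the claim.

\emph{Bounding $\E\|Z\|^2$.} Each use of a pair $\{j,l\}$ by a node $j\in K$ gives a distinct element of $F(X)$, unless $l$ is marked and $j\in J_l$. So $|F(X)|\ge\sum_{j\in B_\pi\cap K}|S_j|-r|B_\pi|$. With \eqref{eq:split} and $|\dot\mu_i|\le2^{|S_i|}$, this gives
\[
|\kappa_X|\prod_{l\in B_\pi\cap K}\|\hat\phi_l(S_l)\|\le\gamma^{-r|B_\pi|}\prod_{l\in B_\pi\cap K}\alpha_l(S_l),\qquad\alpha_l(S):=(14\gamma)^{|S|}\|\hat f_l(S)\|.
\]
Define real polynomials $P_l(y)=\sum_{S\in\mathcal S_l}\alpha_l(S)y^S$ on the uniform cube $\{\pm1\}^V$. Condition on the flags. Use orthogonality between different values of $T(X)$ and the triangle inequality within each value. Then
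\[
\E\|Z\|^2\le C^{|B_\pi|}\zeta\sum_T\Big(\sum_{X\in\mathcal X:\,T(X)=T}\ \prod_l\alpha_l(S_l)\Big)^2\le C^{|B_\pi|}\zeta\,\Big\|\prod_lP_l\Big\|_2^2.
\]
There are at most $r$ factors. By H\"older's inequality and Fact~\ref{f:hyp},
\[
\Big\|\prod_lP_l\Big\|_2^2\le\prod_l\|P_l\|_{2r}^2\le\prod_l\sum_{S\in\mathcal S_l}\eta^{|S|}\|\hat f_l(S)\|^2.
\]
Substituting into \eqref{eq:Z} completes the proof.
\end{proof}

\subsection{Bounding the Two Derivatives}\label{sec:der}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{The derivative in $s$.} A root $i$ contributes only if it has type $h_i$, $|S_i|>d_0$ and $d_i\ge1$. Take $K=\{i\}$. For each pattern, apply Lemma~\ref{lem:pattern} to the extensions with these properties. By Lemma~\ref{lem:avg}(b) we may take $\zeta=1/N$. Since $11^{d_0+1}>\eps^{-1/2}$, the factor belonging to $i$ is at most $9\eps^2\eta^{d_0+1}\le9\eps^{2r+2}$. Summing over roots and patterns with Lemma~\ref{lem:norm}(a,b) and \eqref{eq:sum} gives
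\begin{equation}\label{eq:ds}
\|\partial_sp_{s,t}\|_1^2=O_r(n\eps^{2r+2}/N).
\end{equation}

\emph{The derivative in $t$.} A root $i$ contributes only if it has type $g_i$ and $d_i$ is odd. Suppose every pair of $F$ at $i$ is used by $i$. Then $d_i=|\Gamma_F(i)\cap U_v|+|\Gamma_F(i)\cap U_{v'}|$, where $\{v,v'\}=\{1,2,3\}\setminus\{u(i)\}$. The two summands have different parities, so the contribution vanishes by Lemma~\ref{lem:avg}(a).

We may thus assume that some node $j$ uses $\{i,j\}$ while $i$ does not. Call the least such $j$ the \emph{partner}. Fix $i$, $j$ and a pattern $\pi$ on $K=\{i,j\}$ in which both are active, $i\in S_j$ and $j\notin S_i$. The extension determines whether $j$ is the partner. Let $\Delta_{i,j,\pi}$ be the contribution of the extensions for which it is. We will show that
\begin{equation}\label{eq:goal}
\|\Delta_{i,j,\pi}\|_{B_\pi,\lambda}^2\le C^{|B_\pi|}\,Q\,\eps^4c_{ji}^2\prod_{l\in B_\pi\setminus K}c_{lK}^2,\qquad Q:=\frac{\eps^{2r-6}}N+\frac1{N^2}.
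\end{equation}
Call one of these extensions a \emph{twin extension} if $\Gamma_{F(X)}(i)\setminus\{j\}=\Gamma_{F(X)}(j)\setminus\{i\}$. By the triangle inequality, we may treat twin extensions and the others separately.

\emph{Extensions that are not twin extensions.} Lemma~\ref{lem:avg}(c) allows $\zeta=1/N^2$ in Lemma~\ref{lem:pattern}. Every $S_j$ contains $i$, so by \eqref{eq:pars} the factors of $i$ and $j$ are at most $9\eps^2$ and $\eps^2c_{ji}^2$. This gives the bound in \eqref{eq:goal}.

\emph{One twin extension.} Fix a twin extension $X=(S_i,S_j)$. Let $\Delta_X$ be its contribution and $W$ the common set of neighbors. The set $W$ avoids the parts of $i$ and $j$, so $i$ has exactly one $F$-neighbor in the part of $j$. By Lemma~\ref{lem:avg}(a), $\Delta_X=0$ unless $W$ meets each of the other $r-2$ parts. Assume that it does, and form $K'$ by adding to $K$ one node of $W$ from each of these parts.

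Split the configurations contributing to $\Delta_X$ by their pattern $\pi'$ on $K'$. This pattern determines $\pi$, and $B_{\pi'}\supseteq B_\pi$. For each $\pi'$, apply Lemma~\ref{lem:pattern} to all its extensions with the given $S_i$ and $S_j$. At most $r-2$ sets vary, as that lemma requires. Let $m$ be the number of active nodes in $K'\setminus K$.
\begin{itemize}
\item If $m\ge r-3$, take $\zeta=1/N$, by Lemma~\ref{lem:avg}(b).
\item If $m<r-3$, two nodes $l,l'\in K'\setminus K$ are silent, so $\{l,l'\}\notin F$. Both $\{i,l\}$ and $\{i,l'\}$ are in $F$. So Lemma~\ref{lem:avg}(c) applies to the pair $\{i,l\}$, and we take $\zeta=1/N^2$.
\end{itemize}
In both cases $\zeta\eps^{2m}\le Q$. By \eqref{eq:pars}, the factor of an active node $l\in K'\setminus K$ is at most $9\eps^2$. If $l\in B_\pi$, then $J_l$ meets $K$, and the factor is also at most $\eps^2c_{lK}^2$. The factor of a node in $B_\pi\setminus K'$ is at most $c_{lK}^2$. So the part $\Delta_{X,\pi'}$ of $\Delta_X$ with pattern $\pi'$ satisfies
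\[
\|\Delta_{X,\pi'}\|_{B_{\pi'},\lambda}^2\le C^{|B_{\pi'}|}\,Q\,\|\hat f_i(S_i)\|^2\|\hat f_j(S_j)\|^2\prod_{l\in B_\pi\setminus K}c_{lK}^2\prod_{l\in B_{\pi'}\setminus(B_\pi\cup K')}c_{lK'}^2.
\]
Summing over $\pi'$ with Lemma~\ref{lem:norm}(b) and \eqref{eq:sum} yields
\begin{equation}\label{eq:twin}
\|\Delta_X\|_{B_\pi,\lambda}^2\le C^{|B_\pi|}\,Q\,\|\hat f_i(S_i)\|^2\|\hat f_j(S_j)\|^2\prod_{l\in B_\pi\setminus K}c_{lK}^2.
\end{equation}

\emph{All twin extensions.} Given $\pi$, each of $S_i$, $S_j$ and $W$ determines the other two in a twin extension. By Cauchy--Schwarz and \eqref{eq:pars},
\[
\sum_{X\text{ twin}}\|\hat f_i(S_i)\|\,\|\hat f_j(S_j)\|\le3\eps^2c_{ji}.
\]
Together with \eqref{eq:twin} and the triangle inequality, this proves \eqref{eq:goal}.

\emph{Conclusion.} Since $i,j\in B_\pi$, at most $C^{|B'|}$ triples $(i,j,\pi)$ have $B_\pi\subseteq B'$. Lemma~\ref{lem:norm}(a,b), \eqref{eq:goal}, \eqref{eq:sum} and Lemma~\ref{lem:normal}(c) give
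\[
\|\partial_tp_{s,t}\|_1^2\le CQ\eps^4\sum_{i,j}c_{ji}^2=O_r(nQ\eps^4).
\]
Integrating this bound and \eqref{eq:ds} along a path from $(1,1)$ to $(-1,-1)$ proves the lemma.
\end{proof}

A simpler choice of labels gives the remaining lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:thr}(b)]
For small $c$ we have $\eps\le1/200$. Use $r=k\ge3$ parts, let the label of $i$ be a uniform sign $x_i$, and set $w_{ij}=x_ix_j$. Declare every cross pair twisted. Section~\ref{sec:hybrid} applies unchanged. So does Lemma~\ref{lem:pattern}, where we now negate $x_l$ in the orthogonality step. We always use that lemma with $\zeta=1$, and \eqref{eq:ds} holds with $N=1$.

For the derivative in $t$, a root without a partner has odd degree in $F$, so it contributes $0$. For a root $i$ with partner $j$, apply Lemma~\ref{lem:pattern} on $\{i,j\}$ to all extensions with that partner at once. This gives \eqref{eq:goal} with $Q=1$. Hence $\|p_+-p_-\|_1^2=O_k(n\eps^4)$, which is small when $n\le c\eps^{-4}$.

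Finally, $\E w_F\ge0$ for all $F$, and $\E w_F=1$ when $F$ is an odd cycle. There are $\Omega_k(n^k)$ injections that map $V(H)$ to distinct parts, and $H$ contains an odd cycle. So the expected counts differ by $\Omega_k(n^k)$. The test from Section~\ref{sec:hard} gives error $\Omega_k(n^k)$.
\end{proof}

\appendix
\section{Background}\label{app}

\begin{fact}[Noise addition and composition \cite{DMNS06,DR14}]\label{f:mech}
Let $\eps\in(0,1]$ and $\delta\in(0,1)$. Suppose a vector changes by at most $\Delta_p$ in $\ell_p$ norm between neighboring inputs. Adding independent Laplace noise of scale $\Delta_1/\eps$ to each coordinate is $(\eps,0)$-private. Adding independent Gaussian noise of standard deviation $C\Delta_2\sqrt{\ln(2/\delta)}/\eps$, for an absolute constant $C$, is $(\eps,\delta)$-private. Privacy parameters add under composition.
\end{fact}

\begin{fact}[Hypercontractivity {\cite[Chapter 9]{OD14}}]\label{f:hyp}
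Every $P:\{\pm1\}^m\to\mathbb R$ and $p\ge2$ satisfy $\|P\|_p^2\le\sum_S(p-1)^{|S|}\hat P(S)^2$.
\end{fact}

\begin{fact}[Variance of subgraph counts]\label{f:es}
Attach independent random variables to all nodes and all pairs of $[n]$. If the presence of each edge $\{i,j\}$ in $G$ is determined by the variables of $i$, $j$ and $\{i,j\}$, then $\Var\#H(G)=O_k(n^{2k-1})$.
\end{fact}

This follows from the Efron--Stein inequality, since a node variable changes the count by $O_k(n^{k-1})$ and a pair variable changes it by $O_k(n^{k-2})$.

\begin{fact}[Graphons \cite{Lov12}]\label{f:graphon}
Graphons, identified when their cut distance is $0$, form a compact metric space. The homomorphism densities $t(F,\cdot)$ of simple graphs $F$ are continuous on this space and separate its points.
\end{fact}

\end{document}
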